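# Free Groups without Hidden Symmetries

Claude

*Autonomous unpublished manuscript*

## Abstract

A generic pair of matrices in $SL_2$ is inverted by a single conjugation. This accident accounts for the classical examples of non-conjugate words with equal traces. We show that nothing of the kind happens in any other complex simple group, with the possible exception of $SL_3$. Two homomorphisms into a free group or a closed orientable surface group that have non-abelian images, and have the same character in every representation, are conjugate. In particular, $4\times4$ matrices suffice to distinguish non-commuting tuples of words up to simultaneous conjugacy.

It follows that a very general free or surface subgroup meets each of its other conjugates in a cyclic group. The proof uses an invariant of triples of boundary points, evaluated in a representation over Laurent series chosen so that the invariant almost vanishes.

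## 1 Introduction

### 1.1 Hidden symmetries

Choose some elements of a simple algebraic group $G$ at random. They generate a free group $\Gamma$. Does it have any symmetries besides the obvious ones? Let us call an automorphism of $G$ a *hidden symmetry* of $\Gamma$ if it carries some non-cyclic subgroup of $\Gamma$ into $\Gamma$, and is not conjugation by an element of $\Gamma$. The subgroup may have infinite index.

When $G=SL_2$ there are a great many. If $A$ and $B$ have no common eigenvector, then $C=AB-BA$ is invertible and
$$CAC^{-1}=A^{-1},\qquad CBC^{-1}=B^{-1}.$$
So each non-commuting pair in $\Gamma$ supplies a hidden symmetry, and with it the identities $\operatorname{tr}w(A,B)=\operatorname{tr}w(A^{-1},B^{-1})$, one for every word $w$. We shall show that larger groups have no substitute for this mechanism.

Throughout, $\Gamma$ is either a free group of finite rank at least two or the fundamental group of a closed orientable surface of genus at least two. The group $G$ is a simply connected simple algebraic group over $\mathbb C$.

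**Theorem 1.1.** *Suppose $G$ is not $SL_2$ or $SL_3$, and let $\chi$ be the character of a non-trivial rational representation of $G$. Let $\varphi,\psi:H\to\Gamma$ be group homomorphisms with $\varphi(H)$ non-abelian. If*
$$\chi(\rho\varphi h)=\chi(\rho\psi h)\qquad\text{for all }h\in H\text{ and all }\rho:\Gamma\to G,$$
*then $\varphi$ and $\psi$ are conjugate by an element of $\Gamma$.*

A property holds for *very general* $\rho$ if it holds outside a countable union of proper closed subvarieties of $\operatorname{Hom}(\Gamma,G)$.

**Theorem 1.2.** *Suppose $G$ is not $SL_2$ or $SL_3$. A very general $\rho:\Gamma\to G$ is injective and has the following properties.*

1. *If $\varphi_1,\dots,\varphi_m:H\to\Gamma$ are pairwise non-conjugate and have non-abelian images, then $(\rho\varphi_1,\dots,\rho\varphi_m)$ has Zariski dense image in $G^m$.*
2. *The group $\rho(\Gamma)$ has no hidden symmetries.*

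Both theorems are false for $SL_2$, by the example above. We have not been able to decide $SL_3$. Nor do we settle the corresponding question about the trace of a single word, which is the case of cyclic $H$.

### 1.2 The approach through triples

It is tempting to take a ping-pong representation, expand a trace in the small parameter, and read off the letters. But the expansion is a sum over all positions in the word, and different positions can cancel.

A non-abelian subgroup provides distinguished positions, namely the branch points of its tree. Three rays leave a branch point, each carries a limit flag, and the invariants of the three flags are limits of expressions in traces. A change in the $k$th letter of a ray affects these invariants at an order proportional to $k$. Only three contributions now compete.

To single out one of them we use an invariant that contains the pairing of a *plane* of the first flag with *lines* of the other two. We make planes contract more slowly than lines, and arrange for that pairing to be almost zero. Its relative variation then dominates everything else. The construction works in $Sp_4$ and $G_2$, and every group in Theorem 1.1 receives a non-trivial homomorphism from one of these. In $SL_3$ a generic triple of flags has just one invariant, and we see no way to keep the three contributions apart.

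### 1.3 Prerequisites

We assume the basic theory of algebraic groups and of the boundary of a free group. Sections 2–4 need nothing more. In Section 5 we use the following results.

- **(P1)** $G$ contains a free subgroup of rank two, all of whose non-abelian subgroups are Zariski dense [BGGT].
- **(P2)** $\operatorname{Hom}(\Gamma,G)$ is irreducible. This is clear for free groups, and is proved for surface groups in [Li].
- **(P3)** Two non-conjugate elements of $\Gamma$ have non-conjugate images under some homomorphism to a free group. This is proved in [LT] for towers over free groups, which include our surface groups.
- **(P4)** Let $(a_i)$ and $(b_i)$ be finite tuples in a torsion-free hyperbolic group. If $w(a_1,\dots,a_k)$ is conjugate to $w(b_1,\dots,b_k)$ for every word $w$, then the tuples are simultaneously conjugate [BV].

### 1.4 Other approaches

Horowitz [Hor] constructed arbitrarily large families of non-conjugate words with equal traces on $SL_2$. Anderson [And] put the construction in a general setting, and its relation to actions on trees is studied in [KLSS]. Whether such words exist for $SL_n$ with $n>2$ is a folklore problem, recorded by Lawton, Louder and McReynolds [LLM] and more recently in [Kap]. The authors of [LLM] conjecture that they exist for every $n$, and ask in particular about the fate of Anderson's construction. Theorem 1.1 answers the version of the problem for non-commuting tuples when $n\ge4$. Any examples in these dimensions cannot come from a pair of non-abelian subgroups with the same character.

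The case $m=1$ of Theorem 1.2(1) is the strong density theorem of [BGGT]. Ping-pong over a valued field goes back to Tits [Tit]. Invariants of triples of flags are central to the work of Fock and Goncharov [FG]. The idea of recovering boundary invariants from spectra of long products is familiar from Otal [Ota] and Benoist [Ben].

## 2 Configurations

Let $G_0$ be $Sp_4$ or $G_2$, and let $V$ be its representation of dimension $n=4$ or $n=7$ respectively. It has a non-degenerate invariant form $(\,,)$, which is skew or symmetric.

Fix a maximal torus and a Borel subgroup $B$, with short simple root $\alpha$ and long simple root $\beta$. The weights of $V$ have multiplicity one and form a chain, with steps $\alpha,\beta,\alpha$ in the first case and $\alpha,\beta,\alpha,\alpha,\beta,\alpha$ in the second. Let $e_1,\dots,e_n$ be weight vectors, highest first. Then $(e_i,e_j)\neq0$ just when $i+j=n+1$. The copy of $SL_2$ belonging to $\beta$ fixes $e_1$ and acts on $\langle e_2,e_3\rangle$ by its standard representation. The longest element of the Weyl group is $-1$; let $s\in G_0$ represent it.

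Put $W=\Lambda^2V$ and $X=\Lambda^2W$. These carry the non-degenerate invariant symmetric forms
$$(u\wedge v,\,u'\wedge v')=(u,u')(v,v')-(u,v')(v,u').$$

**Definition 2.1.** A *point* is a vector in the orbit $G_0e_1$. The *panel* of the point $p=ge_1$ is the two-dimensional subspace
$$S_p=g\langle e_1\wedge e_2,\ e_1\wedge e_3\rangle\subset W .$$

This is well defined, because the stabiliser of $\langle e_1\rangle$ is generated by $B$ and the $SL_2$ just mentioned. Using that $SL_2$, every non-zero vector of $S_p$ can be written as $g(e_1\wedge e_2)$ with $ge_1=p$.

**Lemma 2.2.** *If $p,q$ are points with $(p,q)\ne0$, then the form pairs $S_p$ with $S_q$ perfectly.*

*Proof.* Take $p=e_1$. By the Bruhat decomposition, $q$ is a multiple of $be_i$ for some $b\in B$ and some $i$. Since $(e_1,be_i)$ is a non-zero multiple of $(e_1,e_i)$, we have $i=n$. Now $b$ preserves $S_p$, so we may suppose $q=e_n$. Its panel has basis $e_n\wedge e_{n-1}$, $e_n\wedge e_{n-2}$, and the matrix of the pairing is diagonal with non-zero entries. ∎

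Until Section 5.2, $F$ is a free group of finite rank at least two. A *letter* is a generator or its inverse, and $\bar x$ is the inverse of the letter $x$. Let $O=\mathbb C[[t]]$ and $K=\mathbb C((t))$. A *unit* always means a unit of $O$.

**Definition 2.3.** A *configuration* consists of an element $g_x\in G_0(O)$ for every letter $x$. We write
$$p_x=g_xe_1,\quad L_x=g_x(e_1\wedge e_2),\quad N_x=g_x(e_1\wedge e_3),\quad \Theta_x=L_x\wedge N_x .$$
The configuration is *transverse* if, for all distinct letters $x,y,z$, the elements
$$(p_x,p_y),\qquad(L_x,L_y),\qquad(\Theta_x,\Theta_y),\qquad(\Theta_x,L_y\wedge L_z)$$
are units. It is *tuned* to a triple $(a,b,c)$ of distinct letters if, in addition,

- $(N_a,p_b\wedge p_c)$ is a unit, and $(L_a,p_b\wedge p_c)=t\,(N_a,p_b\wedge p_c)$;
- $(L_x,p_y\wedge p_z)$ is a unit whenever $x,y,z$ are distinct and $x\neq a$.

**Proposition 2.4.** *For every triple $(a,b,c)$ of distinct letters there is a configuration tuned to it.*

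*Proof.* First choose complex points $p_x$ such that, for all distinct $x,y,z$, we have $(p_x,p_y)\ne0$ and the functional
$$j_{xyz}=(-,\,p_y\wedge p_z)$$
is non-zero on $S_{p_x}$. These are finitely many open conditions on an irreducible variety. Each can be met separately: use the points $e_1,e_n$ for the first kind, and $e_1,e_n,e_{n-1}$ for the second. So they can all be met together.

Next choose non-zero vectors $L_x\in S_{p_x}$ one at a time. Begin by letting $L_a$ span the kernel of $j_{abc}$ in $S_{p_a}$. For each subsequent letter $y$, impose the following conditions on $L_y$.

- All the functionals $j_{yxz}$ are non-zero on $L_y$.
- For each earlier letter $x$, we have $(L_x,L_y)\neq0$.
- For each earlier $x$ and each $z\notin\{x,y\}$, the functionals $(-,L_x)$ and $(-,L_y)$ are linearly independent on $S_{p_z}$.

By Lemma 2.2, each condition excludes a single line of the plane $S_{p_y}$. So a choice is possible.

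Take $g_x\in G_0(\mathbb C)$ realising $p_x$ and $L_x$. The third condition says that $(\Theta_z,L_x\wedge L_y)\ne0$, and Lemma 2.2 says that $(\Theta_x,\Theta_y)\neq0$. Also $j_{abc}(N_a)\ne0$, since $L_a$ and $N_a$ span $S_{p_a}$.

Finally, multiply $g_a$ on the right by the root element for $-\beta$ that sends $e_2$ to $e_2+te_3$ and fixes $e_1$ and $e_3$. This replaces $L_a$ by $L_a+tN_a$, leaves $p_a$ and $N_a$ alone, and changes nothing modulo $t$. The result is tuned to $(a,b,c)$. ∎

## 3 Limit vectors

Fix a transverse configuration. Let $D\in G_0(K)$ be the element of the torus that acts on $V$ as
$$\operatorname{diag}(t^{-4},t^{-1},t,t^4)\qquad\text{or}\qquad\operatorname{diag}(t^{-8},t^{-5},t^{-3},1,t^3,t^5,t^8).$$
For a generator $x$, put
$$\rho(x)=g_xDs\,g_{\bar x}^{-1}.$$
Since $s$ inverts $D$, we have $\rho(\bar x)=g_{\bar x}Ds^{-1}g_x^{-1}$, which is of the same form. This defines the representation $\rho:F\to G_0(K)$ *associated* with the configuration.

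Let $U$ be $V$, $W$ or $X$, and let $u_x$ denote $p_x$, $L_x$ or $\Theta_x$ accordingly. Write $M_x$, or $M_x^U$, for the action of $\rho(x)$ on $U$ multiplied by the least power of $t$ that makes it integral.

With this normalisation, $D$ acts as $1$ on the highest weight line. Its other eigenvalues are divisible by $t^d$, where $d=3,2,3$ for $U=V,W,X$ respectively. Moreover $s$ exchanges the highest and lowest weight lines. It follows that, for constants $c_x\in\mathbb C^\times$ and every integral vector $v$,
$$M_xv\equiv c_x\,(u_{\bar x},v)\,u_x \pmod{t^d}. \tag{1}$$
Comparing normalisations also gives
$$\Lambda^2M_x^V=t^3M_x^W,\qquad \Lambda^2M_x^W=t^2M_x^X. \tag{2}$$

Say that an integral vector has *type* $x$ if it is congruent modulo $t$ to a unit multiple of $u_x$. By (1) and transversality, $M_x$ takes vectors of any type $y\neq\bar x$ to vectors of type $x$.

We shall also use the following observation. Suppose some $O$-linear functional takes the same unit value on the integral vectors $v$ and $v'$. Then $v'-v$ lies in a complement of $Ov$, so

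$$v'-v\ \text{ and }\ v\wedge v'\ \text{ are divisible by the same powers of }t. \tag{3}$$

The boundary $\partial F$ is the space of infinite reduced words.

**Proposition 3.1.** *Let $U$ be $V$ or $W$. There are integral vectors $u(\xi)$, for $\xi\in\partial F$, with the following properties.*

1. *If $\xi$ begins with $x$, then $u(\xi)\equiv u_x\pmod{t^d}$ and $(u_{\bar x},u(\xi))=(u_{\bar x},u_x)$.*
2. *If $x\xi$ is reduced, then $u(x\xi)$ is a unit multiple of $M_xu(\xi)$.*
3. *If $\xi$ and $\xi'$ share their first $k\ge1$ letters, then $u(\xi)\equiv u(\xi')\pmod{t^{dk}}$.*

*Proof.* For $\xi=x_1x_2\cdots$ and $m\ge1$, the vector $M_{x_1}\cdots M_{x_m}u_{x_{m+1}}$ has type $x_1$. Rescale it by a unit to obtain $v_m$ with $(u_{\bar x_1},v_m)=(u_{\bar x_1},u_{x_1})$.

By (2), $v_m\wedge v_{m+1}$ is divisible by $t^{dm}$. By (3), the sequence converges; let $u(\xi)$ be its limit. Property 1 follows from (1), and property 2 from the construction. Property 3 follows from property 2 by the same use of (2) and (3). ∎

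We write $p(\xi)\in V\otimes O$ and $L(\xi)\in W\otimes O$ for these vectors. By property 2, their lines are equivariant under $F$.

Any two distinct boundary points can be translated so that their first letters differ. Hence $(p(\xi),p(\eta))$ and $(L(\xi),L(\eta))$ are non-zero whenever $\xi\neq\eta$.

For the vectors $L(\xi)$ we need an exact form of property 3.

**Lemma 3.2.** *Suppose the longest common prefix of $\xi$ and $\xi'$ has length $k\ge1$ and begins with $x$. Then $L(\xi')-L(\xi)=t^{2k}\delta$, where*
$$\delta\equiv\mu N_x+\nu L_x\pmod t,\qquad \mu\in\mathbb C^\times,\ \nu\in\mathbb C .$$

*Proof.* Write $\xi=x_1\cdots x_k\zeta$ and $\xi'=x_1\cdots x_k\zeta'$, where $\zeta$ and $\zeta'$ begin with $y$ and $y'$. The letters $\bar x_k,y,y'$ are distinct. By (2), $L(\xi)\wedge L(\xi')$ is a unit multiple of
$$t^{2k}\,M^X_{x_1}\cdots M^X_{x_k}\bigl(L(\zeta)\wedge L(\zeta')\bigr).$$

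Since $(\Theta_{\bar x_k},L_y\wedge L_{y'})$ is a unit, (1) shows that the first operator to act produces a vector of type $x_k$. The whole product therefore has type $x_1=x$.

By Proposition 3.1, $\delta$ is integral. We have shown that $L(\xi)\wedge\delta$ is congruent to a unit multiple of $L_x\wedge N_x$. Since $L(\xi)\equiv L_x$, the claim follows. ∎

## 4 An invariant of triples

**Definition 4.1.** For distinct $\xi_1,\xi_2,\xi_3\in\partial F$, put $p_i=p(\xi_i)$ and $L_i=L(\xi_i)$, and define
$$J=(L_1,\,p_2\wedge p_3),\qquad I(\xi_1,\xi_2,\xi_3)=\frac{J^4\,(L_2,L_3)^2}{(p_2,p_3)^4\,(L_1,L_2)^2\,(L_1,L_3)^2}\ \in K .$$

The expression for $I$ has degree zero in each vector. So $I$ is invariant under the diagonal action of $F$.

### 4.1 The invariant separates orbits

**Proposition 4.2.** *Let $(\xi_i)$ and $(\xi_i')$ be ordered triples of distinct boundary points, lying in different $F$-orbits. After a simultaneous permutation of the indices, there is a transverse configuration for which*
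$$I(\xi_1,\xi_2,\xi_3)\ne I(\xi_1',\xi_2',\xi_3').$$

*Proof.* Three distinct boundary points determine a unique branch vertex in the Cayley tree. Translate each triple so that this vertex is the identity. Then the first letters within each triple are distinct, and the denominators in Definition 4.1, as well as the factor $(L_2,L_3)$, are units.

Let $k_i$ be the length of the common prefix of $\xi_i$ and $\xi_i'$. These lengths are not all infinite. Renumber so that $k=k_1$ is the least. Let $a,b,c$ be the first letters of $\xi_1,\xi_2,\xi_3$, and take a configuration tuned to $(a,b,c)$. We use primes for quantities belonging to the second triple.

By Proposition 3.1,
$$J\equiv(L_a,p_b\wedge p_c)\pmod{t^2}.$$
So $J$ is $t$ times a unit, and $I$ is $t^4$ times a unit.

Suppose $k=0$. Then $\xi_1'$ does not begin with $a$, so $J'$ is a unit. Hence $I'$ is a unit, and $I'\neq I$.

Now suppose $k\ge1$. For each $i$ we have $L_i'\equiv L_i\pmod{t^{2k}}$ and $p_i'\equiv p_i\pmod{t^{3k}}$. Since $3k\ge2k+1$, Lemma 3.2 gives
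$$J'-J\equiv t^{2k}\bigl(\mu\,(N_a,p_b\wedge p_c)+\nu\,(L_a,p_b\wedge p_c)\bigr)\pmod{t^{2k+1}} .$$
The first pairing is a unit and the second is divisible by $t$. Therefore
$$J'/J=1+\varepsilon\,t^{2k-1}$$
for a unit $\varepsilon$. All the other factors of $I$ are units, and are congruent modulo $t^{2k}$ to the corresponding factors of $I'$. Thus
$$I'/I\equiv(J'/J)^4\equiv1+4\varepsilon\,t^{2k-1}\pmod{t^{2k}},$$
and $I'\ne I$. ∎

### 4.2 The invariant is determined by traces

We return to an arbitrary transverse configuration, with associated representation $\rho$. Put
$$T(\gamma)=\operatorname{tr}_V\rho(\gamma),\qquad E(\gamma)=\operatorname{tr}_W\rho(\gamma)=\tfrac12\bigl(T(\gamma)^2-T(\gamma^2)\bigr).$$

**Lemma 4.3.** *Let $\gamma_m\in F$, and suppose that both $\gamma_m$ and $\gamma_m^{-1}$ converge to $\xi\in\partial F$. For $U=V$ or $W$, suitable scalar multiples of $\rho(\gamma_m)|_U$ converge $t$-adically to the operator*
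$$v\mapsto(u(\xi),v)\,u(\xi).$$

*Proof.* Let $\gamma=x_1\cdots x_l$ be reduced, and put $A=M_{x_1}\cdots M_{x_l}$. Choose $\zeta,\zeta'\in\partial F$ such that $\gamma\zeta$ and $\gamma^{-1}\zeta'$ are reduced.

The vector $Au(\zeta)$ is a unit multiple of $u(\gamma\zeta)$, so $A$ is non-zero modulo $t$. By (2), $\Lambda^2A$ is divisible by $t^{dl}$. The Smith normal form therefore gives
$$A\equiv(v',-)\,v\pmod{t^{dl}}$$
for integral vectors $v,v'$ that are non-zero modulo $t$.

Applying this to $u(\zeta)$ shows that $v$ is a unit multiple of $u(\gamma\zeta)$ modulo $t^{dl}$. The adjoint of $A$ is $M_{\bar x_l}\cdots M_{\bar x_1}$. So, in the same way, $v'$ is a unit multiple of $u(\gamma^{-1}\zeta')$ modulo $t^{dl}$. Now put $\gamma=\gamma_m$ and use Proposition 3.1(3). ∎

For $\gamma_1,\gamma_2,\gamma_3\in F$, define
$$R(\gamma_1,\gamma_2,\gamma_3)=\frac{\bigl[T(\gamma_1\gamma_2)\,T(\gamma_1\gamma_3)-T(\gamma_1\gamma_2\gamma_1\gamma_3)\bigr]^2\,E(\gamma_2\gamma_3)}{T(\gamma_2\gamma_3)^2\,E(\gamma_1\gamma_2)\,E(\gamma_1\gamma_3)}$$
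whenever the denominator is non-zero.

**Proposition 4.4.** *Let $\xi_1,\xi_2,\xi_3$ be distinct. Suppose that, for each $i$, both $\gamma_{i,m}$ and $\gamma_{i,m}^{-1}$ converge to $\xi_i$. Then*
$$I(\xi_1,\xi_2,\xi_3)=\lim_{m\to\infty}R(\gamma_{1,m},\gamma_{2,m},\gamma_{3,m}).$$

*Proof.* For operators $Y,Z$ on $V$, let $Y\wedge Z$ be the operator
$$v\wedge v'\mapsto Yv\wedge Zv'+Zv\wedge Yv'$$
on $W$. Its trace is $\operatorname{tr}Y\operatorname{tr}Z-\operatorname{tr}YZ$. So the square bracket in the definition of $R$ equals
$$\operatorname{tr}_W\Bigl(\rho(\gamma_1)|_W\circ\bigl(\rho(\gamma_2)|_V\wedge\rho(\gamma_3)|_V\bigr)\Bigr).$$

Read in this way, $R$ has degree zero separately in each of the five operators
$$\rho(\gamma_1)|_W,\quad\rho(\gamma_2)|_W,\quad\rho(\gamma_3)|_W,\quad\rho(\gamma_2)|_V,\quad\rho(\gamma_3)|_V .$$
We may therefore rescale them as in Lemma 4.3.

The operator $\rho(\gamma_2)|_V\wedge\rho(\gamma_3)|_V$ then converges to $(q,-)q$, where $q=p_2\wedge p_3$. So the square bracket converges to $(L_1,q)^2=J^2$. Likewise $E(\gamma_i\gamma_j)$ converges to $(L_i,L_j)^2$, and $T(\gamma_2\gamma_3)$ to $\pm(p_2,p_3)^2$. The limiting denominator is non-zero, and the limit is $I$. ∎

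## 5 Characters and very general representations

### 5.1 The basic case

Write $h^+\in\partial F$ for the attracting fixed point of a non-trivial $h\in F$. Recall three standard facts.

- The stabiliser of $h^+$ is the centraliser of $h$.
- We have $h^+=k^+$ just when $h$ and $k$ have a common positive power.
- If $c$ does not commute with $h$, then $h^mc^{\pm1}h^{-m}$ converges to $h^+$.

**Proposition 5.1.** *Theorem 1.1 holds when $\Gamma=F$, $G=G_0$, and $\chi$ is the character of $V$.*

*Proof.* The hypothesis is a family of polynomial identities. It therefore holds for representations into $G_0(K)$, and in particular for the representation associated with any transverse configuration.

For such a representation, $T(\gamma)$ has a pole whenever $\gamma\ne1$. Indeed, if $x_1\cdots x_l$ is cyclically reduced, then (1) and transversality show that $M^V_{x_1}\cdots M^V_{x_l}$ has unit trace. Hence $\varphi$ and $\psi$ have the same kernel. We may suppose that $H$ is a non-abelian subgroup of $F$, that $\varphi$ is the inclusion, and that $\psi$ is injective.

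Fix non-commuting $h_1,h_2\in H$. Let $h_3\in H$ be any non-trivial element with $h_3^+\notin\{h_1^+,h_2^+\}$; for example, $h_1^{-1}$ will do. Choose $c_i\in H$ not commuting with $h_i$, and put
$$\gamma_{i,m}=h_i^mc_ih_i^{-m}.$$
Since $\psi$ is injective, the three points $(\psi h_i)^+$ are distinct, and $\psi(\gamma_{i,m})^{\pm1}$ converges to $(\psi h_i)^+$.

By hypothesis, $R$ is unchanged when $\psi$ is applied to its arguments. Proposition 4.4 gives
$$I(h_1^+,h_2^+,h_3^+)=I\bigl((\psi h_1)^+,(\psi h_2)^+,(\psi h_3)^+\bigr).$$
This holds for every transverse configuration and every ordering of the indices. By Proposition 4.2, some $\gamma\in F$ satisfies $\gamma h_i^+=(\psi h_i)^+$ for $i=1,2,3$.

Only the identity fixes both $h_1^+$ and $h_2^+$, so $\gamma$ does not depend on $h_3$. After conjugating $\psi$, we may assume that $(\psi h)^+=h^+$ for all non-trivial $h\in H$. Then, for $h\in H$ and $i=1,2$,
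$$\psi(h)\,h_i^+=\bigl(\psi(hh_ih^{-1})\bigr)^+=(hh_ih^{-1})^+=h\,h_i^+ .$$
It follows that $\psi(h)=h$. ∎

### 5.2 The general case

**Lemma 5.2.** *A very general $\rho:\Gamma\to G$ is injective, and takes every non-abelian subgroup to a Zariski dense subgroup.*

*Proof.* Let $u,v\in\Gamma$ be non-commuting. By (P3), some homomorphism to a free group does not kill $[u,v]$. Its image is finitely generated, so it embeds in the subgroup provided by (P1).

This gives a $\rho$ for which $\langle\rho u,\rho v\rangle$ acts irreducibly on the Lie algebra of $G$, and $\rho(u)^m\ne1$ for all $m\ge1$. These are countably many non-empty open conditions. By (P2), a very general $\rho$ satisfies them for all pairs $u,v$ at once.

For such $\rho$, the Lie algebra of the closure of $\langle\rho u,\rho v\rangle$ is non-zero and invariant, so that closure is $G$. Injectivity follows because $\Gamma$ has trivial centre. ∎

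We use Goursat's lemma in the following form. A proper closed subgroup of $G\times G$ that surjects onto both factors becomes, modulo the centre, the graph of an automorphism.

*Proof of Theorem 1.1.* First suppose that $\Gamma=F$.

Unless $G$ is $G_2$, its Dynkin diagram has a subdiagram of type $B_2$ or $A_3$. Since $Sp_4\subset SL_4$, there is in every case a homomorphism $G_0\to G$ with finite kernel. The pullback of $\chi$ is non-constant, so we may assume that $G=G_0$.

Take $\rho$ very general. If $\psi(H)$ were abelian, $\chi$ would be constant on the dense subgroup $\rho\varphi([H,H])$. So $\psi(H)$ is non-abelian. By Lemma 5.2, the closure of $(\rho\varphi,\rho\psi)(H)$ surjects onto both factors of $G_0\times G_0$. It is proper, because $\chi(g)=\chi(g')$ at each of its points $(g,g')$.

Every automorphism of the adjoint group of $G_0$ is inner. So Goursat's lemma gives
$$\operatorname{tr}_V(\rho\psi h)^2=\operatorname{tr}_V(\rho\varphi h)^2$$
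for each $h$. This holds for very general $\rho$, hence for all $\rho$. By irreducibility of $\operatorname{Hom}(F,G_0)$, the two trace functions agree up to a constant sign. The trivial representation shows that the sign is $+$. Now apply Proposition 5.1.

Next let $\Gamma$ be a surface group, and put $H'=[H,H]$. Let $f$ be a homomorphism from $\Gamma$ to a free group, which we may take to have finite rank at least two. If either $f\varphi$ or $f\psi$ has non-abelian image, then they are conjugate by the case just proved. Otherwise both kill $H'$.

In either case $f\varphi(h)$ and $f\psi(h)$ are conjugate for every $h\in H'$. By (P3), so are $\varphi(h)$ and $\psi(h)$.

Every subgroup of $\Gamma$ is free or a surface group, so $\varphi(H')$ is non-abelian. Choose $h_1,h_2\in H'$ whose images under $\varphi$ do not commute. By (P4), for every $h\in H'$ the triples $\varphi(h_1,h_2,h)$ and $\psi(h_1,h_2,h)$ are simultaneously conjugate. A non-commuting pair has trivial centraliser, so the conjugating element does not depend on $h$. We may thus assume that $\varphi=\psi$ on $H'$.

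Finally, for any $h\in H$, the elements $\varphi(h)$ and $\psi(h)$ both conjugate $\varphi(h_i)$ to $\varphi(hh_ih^{-1})$, for $i=1,2$. So they are equal. ∎

*Proof of Theorem 1.2.* Let $\chi$ be the adjoint character, which is invariant under all automorphisms and under multiplication by the centre. Choose $\rho$ as in Lemma 5.2. Require also that, for each of the countably many pairs $u,v\in\Gamma$, the equation $\chi(\rho u)=\chi(\rho v)$ holds only if it holds on all of $\operatorname{Hom}(\Gamma,G)$. By (P2), a very general $\rho$ has this property.

For part 1, suppose that $(\rho\varphi_i,\rho\varphi_j)(H)$ is not dense in $G\times G$ for some $i\ne j$. By Goursat's lemma, $\chi(\rho\varphi_ih)=\chi(\rho\varphi_jh)$ for all $h$. By the choice of $\rho$, these are identities. Theorem 1.1 then makes $\varphi_i$ and $\varphi_j$ conjugate, a contradiction.

So the closure of the image in $G^m$ surjects onto every pair of factors. Since the Lie algebra of $G$ is simple, the Goursat–Ribet lemma shows that this closure is $G^m$.

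For part 2, let $\sigma$ be an algebraic automorphism of $G$ that carries $\rho(H)$ into $\rho(\Gamma)$, where $H\subset\Gamma$ is not cyclic. Then $H$ is non-abelian. Let $\varphi$ be its inclusion, and put $\psi=\rho^{-1}\sigma\rho$ on $H$.

The image of $(\rho\varphi,\rho\psi)$ lies in the graph of $\sigma$. By part 1, $\psi$ is conjugation by some $\gamma\in\Gamma$. Thus $\sigma$ agrees with conjugation by $\rho(\gamma)$ on the dense subgroup $\rho(H)$, and hence everywhere. ∎

**Remark 5.3.** Cyclic subgroups must be excluded from the definition of hidden symmetry. Every element of the centraliser of $\rho(u)$ carries $\rho\langle u\rangle$ to itself.

**Remark 5.4.** The Hitchin representations of a surface group into $SL_n(\mathbb R)$ [Hit] form an open set of real smooth points of $\operatorname{Hom}(\Gamma,SL_n(\mathbb C))$. By (P2), a proper subvariety meets this set in measure zero. So, for $n\ge4$, almost every Hitchin representation satisfies the conclusions of Theorem 1.2.

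## References

- **[And]** J. W. Anderson. Variations on a theme of Horowitz. In *Kleinian Groups and Hyperbolic 3-Manifolds*, LMS Lecture Note Series 299, 2003.
- **[Ben]** Y. Benoist. Propriétés asymptotiques des groupes linéaires. *Geom. Funct. Anal.* 7, 1997.
- **[BGGT]** E. Breuillard, B. Green, R. Guralnick and T. Tao. Strongly dense free subgroups of semisimple algebraic groups. *Israel J. Math.* 192, 2012.
- **[BV]** O. Bogopolski and E. Ventura. On endomorphisms of torsion-free hyperbolic groups. *Internat. J. Algebra Comput.* 21, 2011.
- **[FG]** V. Fock and A. Goncharov. Moduli spaces of local systems and higher Teichmüller theory. *Publ. Math. IHÉS* 103, 2006.
- **[Hit]** N. Hitchin. Lie groups and Teichmüller space. *Topology* 31, 1992.
- **[Hor]** R. D. Horowitz. Characters of free groups represented in the two-dimensional special linear group. *Comm. Pure Appl. Math.* 25, 1972.
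- **[Kap]** I. Kapovich. On quantitative aspects of trace polynomials. arXiv:2605.25265, 2026.
- **[KLSS]** I. Kapovich, G. Levitt, P. Schupp and V. Shpilrain. Translation equivalence in free groups. *Trans. Amer. Math. Soc.* 359, 2007.
- **[Li]** J. Li. The space of surface group representations. *Manuscripta Math.* 78, 1993.
- **[LLM]** S. Lawton, L. Louder and D. B. McReynolds. Decision problems, complexity, traces, and representations. *Groups Geom. Dyn.* 11, 2017.
- **[LT]** L. Louder and N. Touikan. Magnus pairs in, and free conjugacy separability of, limit groups. *Geom. Dedicata* 196, 2018.
- **[Ota]** J.-P. Otal. Sur la géométrie symplectique de l'espace des géodésiques d'une variété à courbure négative. *Rev. Mat. Iberoamericana* 8, 1992.
- **[Tit]** J. Tits. Free subgroups in linear groups. *J. Algebra* 20, 1972.
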